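# The critical state of a spin glass near its lower critical dimension: a controlled expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ising spin glass on diamond lattices whose dimension $d$ varies continuously between 2 and 3. We prove that there is a lower critical dimension $d_\ell$, construct the critical fixed point just above it, and obtain its exponents exactly to leading order in $T_c\propto(d-d_\ell)^{1/2}$. The multifractal spectra of the energy correlations and of the local magnetisation are given by harmonic sums. The thermal structure of a domain wall converges to Aldous' critical beta-splitting process. Chaos is proved to occur inside the critical region. Its exponent leaves the zero-temperature value linearly in $T_c$, not quadratically as previously proposed. No Gaussian closure, independence assumption or numerical input is used.

## I. Introduction

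Most of what is known about the critical point of low-dimensional spin glasses comes from simulations and approximate renormalisation. In the scaling and droplet theory [1–3] the zero-temperature coupling at scale $L$ grows as $L^y$, and $y$ changes sign at $d_\ell$. This theory predicts that just above $d_\ell$ one has $T_c\propto(d-d_\ell)^{1/2}$ and a thermal exponent $y_c\simeq2y$. Ney-Nifle and Hilhorst [4] found that in the Migdal–Kadanoff (MK) scheme the critical couplings vary randomly over temperature intervals $L^{-\zeta_c}$. When $\zeta_c>y_c$ this *critical chaos* takes place within the critical region.

Thill and Hilhorst [5] explained it by a heuristic expansion about $d_\ell$. Their critical state contains *protodroplets*, which are sharp surfaces decorated at every scale by smaller thermally active ones. Treating successive renormalisation steps as independent, they argued that the correlations are multifractal. They did not evaluate the multifractal exponents or determine the statistics of a protodroplet.

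Later numerical work located $d_\ell$ on regular hierarchical lattices [6] and on quenched mixtures of two- and three-dimensional cells [7]. Multifractality was observed on diamond lattices [8] and in the ageing of the cubic model [9]. Rigorous analysis was long confined to very high dimension, where the central limit theorem provides a small parameter [10]. Pei [11] recently proved low-temperature order on diamond lattices down to $d=\log_26$, but his theorems do not describe the critical point. We know of no earlier construction of a critical fixed point for these spin glasses in low dimension.

Here we turn the expansion about $d_\ell$ into theorems, on a family of lattices for which the MK recursion is exact. Put
$$H_a=\int_0^1\frac{1-v^a}{1-v}\,dv,$$
so that $H_n=1+\frac12+\dots+\frac1n$. The results are as follows, with positive constants $a_0,a_1,b$ given by the zero-temperature fixed point.

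1. A critical fixed point with exactly one unstable direction exists just above $d_\ell$. The two predictions of droplet theory hold for it.
2. The $s$th absolute moment of the energy–energy correlation decays as $L^{-2\tau(s)}$, and the $2q$th moment of the magnetisation induced by the boundary as $L^{-\mu_q}$, where
$$\tau(s)=1+\frac{a_0T_c}{\ln2}H_{s-1}+o(T_c),\qquad \mu_q=\frac{b\,T_c}{\ln2}\sum_{j=1}^q\frac1{2j-1}+o(T_c).\tag{1.1}$$
3. The cross-section of a protodroplet converges in law to the critical beta-splitting process [12] at time $a_0T_c\log_2L$.
4. There is critical chaos. With $\zeta\ge\frac12$ the zero-temperature exponent at $d_\ell$,
$$\zeta_c=\zeta-\frac{a_1T_c}{2\ln2}+o(T_c).\tag{1.2}$$

Section II defines the model. Section III establishes $d_\ell$, and section IV the critical fixed point. Sections V, VI and VII prove items 2, 3 and 4. Section VIII discusses possible tests and the limits of the results.

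## II. Renormalisation in a continuous dimension

### A. The lattice

The level-0 lattice is a single bond between two poles $A$ and $B$. The level-$(k+1)$ lattice has $N$ parallel branches, each made of two independent level-$k$ lattices in series. Independently in every cell, $N=4$ with probability $p$ and $N=2$ otherwise, a mixture of the kind used in [7]. The poles are a distance $L=2^k$ apart.

A *typical path* from $A$ to $B$ is obtained by choosing a branch uniformly in every cell visited. A *typical bond* is a uniformly chosen bond of that path. It carries the weight $\prod(2N)^{-1}=L^{-d+o(1)}$, with
$$d=2+p.$$
The cases $p=0$ and $p=1$ are the usual MK lattices for $d=2$ and $d=3$.

The bonds carry independent symmetric couplings $J_i$, and $k_B=1$. An overbar averages over couplings, lattice and random choices. The effective coupling between the poles obeys
$$J^+=\sum_{m=1}^N\varphi_T(X_m,X_m'),\qquad \varphi_T(x,x')=T\operatorname{artanh}\Big[\tanh\frac xT\tanh\frac{x'}T\Big],$$
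with $\varphi_0(x,x')=\operatorname{sgn}(xx')\min(|x|,|x'|)$. Let $Q_T(f,g)$ be the image of $f\otimes g$ under $\varphi_T$. A coupling density $f$ is then mapped to
$$R_{p,T}f=(1-p)\,\nu^{*2}+p\,\nu^{*4},\qquad \nu=Q_T(f,f).$$
We write $\|\cdot\|$ for the $L^1$ norm and the associated operator norm. Since $\|Q_T(f,g)\|\le\|f\|\|g\|$, the map $R_{p,T}$ is a polynomial on $L^1$ with coefficients bounded uniformly in $T$. We also need
$$h_\theta=(1-p)\,2^\theta\nu+p\,4^\theta\nu^{*3},\qquad\theta=0,1.$$
Here $h_0$ is the density of the sum over all branches but one, and $h_1$ is the same density weighted by $N$.

### B. The elementary step at low temperature

The function $\varphi_T$ is odd in each argument. For $x,x'>0$,
$$\varphi_T=\min(x,x')-\tfrac T2\ln\big(1+e^{-2|x-x'|/T}\big)+\tfrac T2\ln\big(1+e^{-2(x+x')/T}\big),\tag{2.1}$$
$$w_T(x,x')\equiv\partial_x\varphi_T=\frac1{1+e^{2(x-x')/T}}-\frac1{1+e^{2(x+x')/T}}.\tag{2.2}$$
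Thus thermal effects are confined to near ties:
$$T^{-1}|\varphi_T-\varphi_0|+|\partial_T\varphi_T|+|w_T-w_0|\le Ce^{-||x|-|x'||/T}.\tag{2.3}$$

We call a law *unimodal* if it is a mixture of uniform laws on intervals $[-a,a]$, $a\ge0$. Equivalently, it is symmetric and its *tail* $P(|X|>t)$ is convex. Sums of independent unimodal variables are unimodal. Adding an independent variable to a unimodal one cannot increase $P(|X|\le t)$ [13].

Take $T=1$ and $X,X'$ uniform on $(0,a)$ and $(0,a')$. On the curve $\varphi_1=z$ one has
$$\frac{\partial x'}{\partial z}=\frac{\sinh2x}{\cosh2x-\cosh2z},\qquad(\cosh2x-\cosh2z)(\cosh2x'-\cosh2z)=\sinh^22z.$$
Integration over $x$ shows that $\varphi_1(X,X')$ has density $I(z)/aa'$ on $0<z<\varphi_1(a,a')$, where
$$I(z)=\tfrac12\ln\frac{(\cosh2a-\cosh2z)(\cosh2a'-\cosh2z)}{\sinh^22z}\le a+a'-2z-\ln(1-e^{-4z}).$$
As $I$ decreases, $R_{p,T}$ preserves unimodality, a fact also proved in [11].

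The expression $(a+a'-2z)/aa'$ is the density of $\min(X,X')$, and $-\int_0^\infty\ln(1-e^{-4z})\,dz=\pi^2/24$. The two densities have equal mass, so their $L^1$ distance is at most $\pi^2/(12aa')$. Restoring $T$ and mixing over $a,a'$ gives, for a bounded unimodal density $f$,
$$\|Q_T(f,f)-Q_0(f,f)\|\le\tfrac{\pi^2}3f(0)^2T^2.\tag{2.4}$$

## III. The lower critical dimension

In this section we prove that *there are $p_\ell\in(0,1)$ and a bounded unimodal density $\rho$ with $R_{p_\ell,0}\,\rho=\rho$.* We set $d_\ell=2+p_\ell$. Section IV shows that the stiffness exponent changes sign there.

### A. A variational problem

Let $\mathcal G$ be the set of convex nonincreasing functions $G:(0,\infty)\to[0,1]$ with $0<\int G^3<\infty$. Each is the tail of a unimodal variable $X$, possibly with an atom at 0. The variable $Z=\varphi_0(X,X')$ has tail $G^2$. Let $S_j=Z_1+\dots+Z_j$ be a sum of independent copies, and let $G^+$ be the tail of $S_N$. Then
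$$G^+(t)\le4G(t/4)^2,\tag{3.1}$$
so $G^+\in\mathcal G$. Put $\Delta_j=\sum_{i\le j}|Z_i|-|S_j|$, which satisfies
$$0\le\Delta_j\le2\sum_{i<i'}\min(|Z_i|,|Z_{i'}|).\tag{3.2}$$
Define
$$\Phi(G)=\tfrac23\int_0^\infty G^3,\qquad\Psi_p(G)=\tfrac{1-p}3\,\overline{\Delta_3}+\tfrac p5\,\overline{\Delta_5},\qquad M(p)=\sup_{\mathcal G}\frac{\Psi_p}{\Phi}.$$
The difference $\Phi-\Psi_p$ is a Bethe-type potential, similar to those used for density evolution in coding theory [14]. Each minimum in (3.2) has tail $G^4\le G^3$. Hence $M$ is finite and Lipschitz in $p$.

*The supremum is attained.* The ratio is invariant under dilations, so take a maximising sequence with $\int G^3=1$. Then $G(t)\le t^{-1/3}$, and a subsequence converges pointwise. The minima in (3.2) have tails at most $t^{-4/3}$, so the $\Delta_j$ are uniformly integrable and $\Psi_p$ converges. In particular the limit is nonzero. By Fatou's lemma it is a maximiser.

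Since $S_5/5$ is the average of $S_3/3$ over all triples, $\overline{\Delta_5}/5>\overline{\Delta_3}/3$. Therefore $M$ is strictly increasing.

*If $M=M(p)\ge1$, every maximiser satisfies $G^+=MG$.* Let $\tilde G=G^+/M$ and $G_\epsilon=[(1-\epsilon)G^2+\epsilon\tilde G^2]^{1/2}$. Both belong to $\mathcal G$, and $G_\epsilon$ corresponds to mixing the two laws of $Z$. Averaging over the sign of $S_j$ gives
$$\overline{|z|+|S_j|-|z+S_j|}=\overline{\min(|z|,|S_j|)}.$$
So the derivative of $\Psi_p(G_\epsilon)$ at $\epsilon=0$ is $\int G^+(\tilde G^2-G^2)$. That of $\Phi$ is $\int G(\tilde G^2-G^2)$. Maximality gives
$$0\ge\frac{d}{d\epsilon}(\Psi_p-M\Phi)\Big|_{\epsilon=0}=M\int(\tilde G-G)^2(\tilde G+G),$$
whence $\tilde G=G$.

Such a maximiser has all moments, by (3.1). Its support is unbounded, since the step $G\mapsto G^+$ at least doubles a bounded support. Write $G(t)=\int(1-t/a)_+\,m(da)$, where $m$ has mass $g=G(0+)$. The Cauchy–Schwarz inequality gives $G^2\le g\int(1-t/a)_+^2\,m(da)$, strictly for some $t$ because $m$ is not a point mass. Hence $\overline{Z^2}<\frac g2\overline{X^2}$. Since $M\overline{X^2}=(2+2p)\overline{Z^2}$, we obtain
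$$M<(1+p)\,g.\tag{3.3}$$
At $p=0$ this contradicts $M\ge1$, so $M(0)<1$.

For $p=1$ try $G=(1-t)_+$. Then $\Phi=\frac16$, $\overline{|Z|}=\frac13$ and $\overline{S_5^2}=\frac56$. A unimodal variable satisfies $\big(\overline{|S|}\big)^2\le\frac34\overline{S^2}$. Therefore $\Psi_1\ge\frac13-\frac15\sqrt{5/8}>\frac16$, and $M(1)>1$.

There is thus a unique $p_\ell\in(0,1)$ with
$$M(p_\ell)=1,$$
and its maximiser is a fixed point, $G^+=G$.

### B. Regularity of the fixed point

Suppose that $g<1$. The atom at zero then obeys $1-g=(1-p)(1-g^2)^2+p(1-g^2)^4$, that is,
$$1=(1-g)(1+g)^2\,\big[1-p+p(1-g^2)^2\big].$$
For $g\ge\frac23$ the right side is at most $\frac{25}{27}$. For $g<\frac23$, (3.3) forces $g>\frac12$ and $p>\frac12$, and the right side is at most $\frac98\cdot\frac{25}{32}<1$. So there is no atom, and $X$ has a density $\rho$. The density of $Z$ is $\nu=2G\rho$, with $G$ extended evenly.

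Choose $t_0>0$ with $P(|Z|\le t_0)\le\frac14$. Splitting according to whether $|Z_2|\le t_0$,
$$1-G(t)\le P(|Z_1+Z_2|\le t)\le\tfrac14\cdot2\,[1-G(t)]+2t\,\nu(t_0).$$
Hence $1-G(t)\le4\nu(t_0)t$, and $\rho$ is bounded.

Being a mixture of convolutions of bounded unimodal densities, $\rho$ is Lipschitz. It is positive because its support is unbounded. Consequently $\nu,h_0,h_1$ are bounded, continuous, positive and strictly decreasing in $|x|$. We scale $\rho$ to unit variance and write $r=2\rho$ on $(0,\infty)$.

## IV. The critical fixed point

Let $U_\lambda$ dilate a density by the factor $\lambda$. We prove that *for every $(T,\lambda)$ near $(0,1)$ there are a value of $p$ and a unimodal density $f$ with $R_{p,T}f=U_\lambda f$.* With $\varepsilon=T^2+|\ln\lambda|$, they satisfy $\|f-\rho\|=O(\varepsilon)$ and
$$\ln\lambda=\kappa\,(p-p_\ell)-c\,T^2+o(\varepsilon).\tag{4.1}$$
Here $\kappa>0$ and
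$$c=\frac{\pi^2I_3}{48I_2},\qquad I_2=\int_0^\infty t^2r^2G\,dt,\qquad I_3=\int_0^\infty t\,r^3\,dt.$$

Setting $T=0$ and $\lambda=2^y$ gives the stiffness exponent. Setting $\lambda=1$ gives the critical density $\rho_T$, which is fixed at temperature $T=T_c$. We also prove that its only unstable eigenvalue is $\lambda_c=2^{y_c}=1+2cT^2+o(T^2)$. Hence, as $d\searrow d_\ell$,
$$y\ln2\simeq\kappa\,(d-d_\ell)\simeq c\,T_c^2,\qquad y_c\simeq2y.\tag{4.2}$$

### A. Transfer operators

For a coupling density $f$ and $s>0$, define
$$(B_{\theta,s}v)(z)=2\iint v(x)f(x')\,|w_T(x,x')|^s\,h_\theta\big(z-\varphi_T(x,x')\big)\,dx\,dx'$$
on even functions $v\in L^1$. Let $\mathcal O$ be the operator on odd functions obtained by taking $\theta=1$ and replacing $|w_T|^s$ by $w_T$. At $(f,p,T)=(\rho,p_\ell,0)$ all these operators reduce to
$$v\mapsto2h_\theta*(Gv).\tag{4.3}$$

The operator (4.3) is compact on $L^1$, because $x\mapsto G(x)h_\theta(\cdot-x)$ is continuous into $L^1$ and vanishes at infinity. Its generalised eigenfunctions with nonzero eigenvalue are bounded, so they lie in $L^2((0,\infty),G\,dt)$. On that space it has the symmetric kernel $2[h_\theta(z-t)\pm h_\theta(z+t)]$, which is bounded and strictly positive for both parities.

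By Jentzsch's theorem [15], in each parity the spectral radius is a simple eigenvalue and all others are strictly smaller in modulus. We call such an eigenvalue *dominant*. Its eigenfunction $v$ is the only one that is nonnegative on $(0,\infty)$, and the left eigenfunction is $Gv$.

Write $\Lambda_\theta$ and $f_\theta$ for the dominant even eigenvalue and eigenfunction. The fixed-point equation gives
$$2h_0*(G\rho)=\rho,\qquad2h_1*(G\,x\rho)=x\rho.\tag{4.4}$$
So $\Lambda_0=1$, $f_0=\rho$, and the dominant odd eigenvalue is 1. Moreover $\Lambda_1\ge2$, since $h_1\ge2h_0$.

We use standard perturbation theory [16]. A dominant eigenvalue stays dominant under a perturbation $V$ of small norm, and its eigenvectors move by $O(\|V\|)$. The eigenvalue moves by $\langle\text{left},V\,\text{right}\rangle/\langle\text{left},\text{right}\rangle+O(\|V\|^2)$.

### B. Construction

Let $X_0$ be the space of even $L^1$ functions $\delta$ with zero integral, and put $g_\delta(t)=\int_{|x|>t}\delta$. The derivative of $R_{p_\ell,0}$ at $\rho$ is $\mathcal A\delta=2h_1*Q_0(\rho,\delta)$. It is compact, because $x\mapsto\overline{h_1(\cdot-\varphi_0(x,X'))}$ is continuous into $L^1$ and has limits at $\pm\infty$.

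The tail of $Q_0(\rho,\delta)$ is $Gg_\delta$. Thus $\mathcal A$ acts on tails, extended as odd functions, by (4.3). It therefore has the dominant eigenvalue 1 on $X_0$, with right eigenvector $-(x\rho)'$ and left eigenvector
$$\mathcal L(\delta)=\int_0^\infty t\,r\,G\,g_\delta\,dt.$$
By (4.4), $\mathcal L(h_1*\delta)=\frac12\int_0^\infty t\,r\,g_\delta\,dt$.

Put $F(f,p)=U_\lambda^{-1}R_{p,T}f$. As $(f,p,T,\lambda)\to(\rho,p_\ell,0,1)$, three facts hold.

- $\|F(\rho,p_\ell)-\rho\|=O(\varepsilon)$. This follows from (2.4) and the bound $\|U_\lambda f-f\|\le2|\ln\lambda|$, valid for unimodal $f$.
- $\partial_fF\to\mathcal A$ in norm. By (2.3) and the bounded variation of $h_1$, we have $\|h_1*(Q_T-Q_0)(\rho,\delta)\|\le CT^2\|\delta\|$. The other factors are controlled by (2.4). Finally $U_\lambda^{-1}\mathcal A\to\mathcal A$, because $\mathcal A$ is compact.
- $\partial_pF\to\dot R=\nu^{*4}-\nu^{*2}$. The tail of $\dot R$ is nonnegative and not identically zero, so $\mathcal L(\dot R)>0$.

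The map $F$ is affine in $p$, so the condition $\mathcal L(F(f,p)-\rho)=0$ determines $p=p(f)$. Give $\ker\mathcal L$ an equivalent norm in which $\|\mathcal A\|<1$. On $\rho+\ker\mathcal L$ the map $f\mapsto F(f,p(f))$ has derivative
$$\partial_fF-\partial_pF\,\frac{\mathcal L\,\partial_fF}{\mathcal L(\partial_pF)},$$
which is close to $\mathcal A$. It is therefore a contraction on a small fixed ball, and it moves the centre by $O(\varepsilon)$.

The fixed point satisfies $\|f-\rho\|+|p-p_\ell|=O(\varepsilon)$ and depends continuously on $(T,\lambda)$. It is a unimodal probability density, being the limit of the iterates of $\rho$.

Apply $\mathcal L$ to $F(f,p)=f$ and use $\mathcal L\mathcal A=\mathcal L$. This gives
$$0=(p-p_\ell)\,\mathcal L(\dot R)-I_2\ln\lambda+\mathcal L\big(h_1*(Q_T-Q_0)(\rho,\rho)\big)+o(\varepsilon).$$
The last explicit term is $\frac12\overline{W(|\varphi_T|)-W(|\varphi_0|)}$, where $W'(t)=t\,r(t)$. Rescale $x-x'$ by $T$ in (2.1) and use
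$$\int_{-\infty}^\infty\tfrac T2\ln(1+e^{-2|t|/T})\,dt=\frac{\pi^2T^2}{24}.\tag{4.5}$$
By dominated convergence the term equals $-\pi^2I_3T^2/48+o(T^2)$. This proves (4.1), with $\kappa=\mathcal L(\dot R)/I_2$. By continuity, every $d$ slightly above $d_\ell$ is reached.

### C. The thermal exponent

From now on $\lambda=1$, $f=\rho_T$ and $T=T_c$. The bound (3.1) holds at every temperature, so the moments of $\rho_T$ are bounded uniformly in $T$.

The operators $B_{\theta,s}$ and $\mathcal O$ differ from (4.3) in three ways. By (2.4), the change of $f$ and $h_\theta$ has norm $O(T^2)$. By (2.3), the change of $\varphi$ has norm $O(T^2)$ and the change of $w$ has norm $O(T)$.

Thus $\mathcal O$ has a dominant eigenvalue $\lambda_c$ near 1. Its left eigenfunction $\psi_T$ tends uniformly to $x\rho G$. The eigenvalue equation gives $|\psi_T(x)|\le C\,\overline{|w_T(x,X')|}$, which is integrable in $x$. Integrating the equation shows that $\int_0^x\psi_T$ is a bounded left eigenfunction of $R'_{p,T}(\rho_T)$ on $X_0$, with the same eigenvalue. That operator is close to $\mathcal A$, so the rest of its spectrum lies strictly inside the unit disc.

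Euler's identity reads $x\,\partial_x\varphi_T+x'\partial_{x'}\varphi_T=\varphi_T-T\partial_T\varphi_T$. Inserting it into $\langle\psi_T,\mathcal O(x\rho_T)\rangle$ gives exactly
$$(\lambda_c-1)\,\langle\psi_T,x\rho_T\rangle=-T\;\overline{(h_1*\psi_T)(\varphi_T)\;\partial_T\varphi_T}.$$
On the left, $\langle\psi_T,x\rho_T\rangle\to I_2/2$. On the right, $h_1*\psi_T\to x\rho/2$ uniformly, and $\rho_T$ may be replaced by $\rho$ at a cost $O(T^3)$. The $T$-derivative of (4.5) then gives $\pi^2I_3T^2/48+o(T^2)$. Hence $\lambda_c=1+2cT^2+o(T^2)$, which completes the proof of (4.2).

In the remaining sections the bare couplings have density $\rho_T$.

## V. Multifractal scaling at criticality

### A. Energy correlations

Let $e_i$ be the product of the spins at the ends of bond $i$, and let $w_i=\partial J^L/\partial J_i$, where $J^L$ is the effective coupling between the poles. Differentiating the partition function at fixed pole spins gives
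$$\langle e_i\,|\,\sigma_A,\sigma_B\rangle=\text{const}+w_i\,\sigma_A\sigma_B.\tag{5.1}$$
We show that *for each $s>0$ and all small $T$, a typical bond has $\overline{|w_i|^s}\simeq CL^{-\tau(s)}$ as $L\to\infty$, with $C>0$ and $\tau$ given by (1.1).* In the notation of [5], $\tau(2q)=d-2\zeta_c^{(q)}$.

Define
$$m_k(z)\,dz=\overline{\textstyle\sum_i|w_i|^s\,\mathbf 1(J^L\in dz)},$$
where the sum runs along a typical path. The chain rule gives $m_k=B_{0,s}^k\rho_T$. If the sum runs over all bonds, $B_{1,s}$ replaces $B_{0,s}$. This keeps the dependence between successive factors of $w_i$, which was neglected in [5].

Let $\Lambda_{\theta,s}$ be the dominant eigenvalue of $B_{\theta,s}$. To first order only the change of $w$ matters. Since $2h_\theta*(Gf_\theta)=\Lambda_\theta f_\theta$,
$$\frac{\Lambda_{\theta,s}}{\Lambda_\theta}-1=\frac{\iint f_\theta(x)\rho(x')f_\theta(\varphi_0)\,\big[\,|w_T|^s-\mathbf 1(|x|<|x'|)\big]\,dx\,dx'}{\int Gf_\theta^2}+O(T^2).$$
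For $x,x'>0$ substitute $v=(1+e^{2(x-x')/T})^{-1}$, so that $dx'=T\,dv/[2v(1-v)]$. At fixed $x$ and $v$, (2.2) gives $w_T\to v$. The bracket integrates to
$$\frac T2\int_0^1\frac{v^s-\mathbf 1(v>\frac12)}{v(1-v)}\,dv=\frac T2\int_0^1\frac{v^s-v}{v(1-v)}\,dv=-\frac T2H_{s-1}.\tag{5.2}$$
The first equality uses the antisymmetry of $v-\mathbf 1(v>\frac12)$ about $\frac12$. Dominated convergence, justified by (2.3), yields
$$\Lambda_{\theta,s}=\Lambda_\theta\big[1-a_\theta TH_{s-1}+o(T)\big],\qquad a_\theta=\frac{\int_0^\infty f_\theta^2\,r}{2\int_0^\infty f_\theta^2\,G}.\tag{5.3}$$
Now $\overline{|w_i|^s}=2^{-k}\int m_k$, so $\tau(s)=1-\log_2\Lambda_{0,s}$. The amplitude $C$ tends to 1 as $T\to0$. This proves the claim.

Next take typical bonds $i,j$ in the two halves of one branch of a level-$(k+1)$ lattice with free poles. Let $\sigma_O$ be the middle spin of that branch. By (5.1) and the Markov property,
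$$\langle e_ie_j\rangle-\langle e_i\rangle\langle e_j\rangle=w_iw_j\,\Gamma,\qquad\Gamma=\operatorname{cov}(\sigma_A\sigma_O,\sigma_O\sigma_B),$$
where $w_i,w_j$ refer to the two halves. The factor $\Gamma$ depends only on the effective couplings of the top cell. It is bounded, and it is nonzero unless the other branches sum to zero.

The halves are independent and $m_k/\Lambda_{0,s}^k$ converges in $L^1$. Hence the $s$th absolute moment of this correlation is asymptotic to a positive multiple of $L^{-2\tau(s)}$.

### B. Local magnetisation

Let $\sigma_0$ be a randomly chosen end of a typical bond, and fix $\sigma_A=\sigma_B=1$. We show that *for each integer $q\ge1$ and all small $T$, $\overline{\langle\sigma_0\rangle^{2q}}\simeq CL^{-\mu_q}$, with $C>0$ and $\mu_q$ given by (1.1).*

For general pole spins write $\langle\sigma_0\rangle=\alpha\sigma_A+\beta\sigma_B$. Suppose the lattice, of coupling $x$, becomes the left half of a branch whose other half has coupling $x'$. Then, as in the recursion of [8],
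$$(\alpha,\beta)\mapsto\big(\alpha+\beta\,w_T(x',x),\ \beta\,w_T(x,x')\big).$$
The right half gives the mirror image, and the two cases are equally likely. Hence the densities
$$n_j(z)\,dz=\overline{\alpha^j\beta^{2q-j}\,\mathbf 1(J^L\in dz)},\qquad0\le j\le2q,$$
which satisfy $n_j=n_{2q-j}$, evolve by a linear operator. As in section IV C, this operator is within $O(T)$ of its zero-temperature value.

At $T=0$ the pair $(\alpha,\beta)$ is preserved up to signs if $|x|<|x'|$. Otherwise it *merges* into the single entry $\alpha+\beta\operatorname{sgn}x$, up to a sign. The operator is therefore block triangular.

- On the components $0<j<2q$ it is dominated by $v\mapsto h_0*(Gv)$, whose spectral radius is $\frac12$.
- On $n_0+n_{2q}$ it is the Markov kernel $\overline{h_0(z-\varphi_0(x,X'))}$. This is at least $P(|X'|\le1)\,h_0(|z|+1)$ for every $x$, so Doeblin's condition holds.

Thus 1 is a dominant eigenvalue, with right eigenvector $n_0=n_{2q}=\rho/2$ and all other components zero. The left eigenvector is the limiting mean of $\alpha^{2q}+\beta^{2q}$ under further zero-temperature steps. It equals
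$$\sum_{\epsilon=\pm1}P_\epsilon(z)\,(\alpha+\epsilon\beta)^{2q},$$
where $P_\epsilon(z)$ is the probability that the pair eventually merges with relative sign $\epsilon$. We have $P_++P_-=1$, and $P_\epsilon(z)>0$ for $\epsilon z>0$.

Apply one thermal step to the right eigenvector. With probability $\frac12$ the nonzero entry belongs to an outer spin and nothing changes. Otherwise $|\alpha+\epsilon\beta|$ becomes $|\tanh((x+\epsilon x')/T)|$. The eigenvalue is therefore
$$1-\tfrac12\sum_\epsilon\overline{(h_0*P_\epsilon)(\varphi_T)\,\Big[1-\tanh^{2q}\frac{X+\epsilon X'}T\Big]}+O(T^2).$$
Since $\int_{-\infty}^\infty(1-\tanh^{2q}t)\,dt=2\sum_{j=1}^q(2j-1)^{-1}$, this gives $\mu_q$ as in (1.1), with
$$b=\sum_\epsilon\int\rho(x)^2\,(h_0*P_\epsilon)(-\epsilon|x|)\,dx>0.$$
The amplitude again tends to 1 as $T\to0$. The $q$-dependence is the one that the independent-surface picture of [5] suggests at low temperature.

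## VI. Geometric interpretation: the law of a protodroplet

By (5.1), $|w_i|$ is the total variation distance between the laws of $e_i$ for parallel and antiparallel poles. At $T=0$ it is 1 on the bonds cut by the domain wall and 0 elsewhere. Along any path $\sum_i|w_i|\le1$, because
$$|w_T(x,x')|+|w_T(x',x)|=\tanh\frac{|x|+|x'|}T.$$
The weights along a typical path therefore describe where the thermally decorated wall crosses it. We take them as the definition of the cross-section of a protodroplet.

Draw $n$ independent marks on the path. Each falls on bond $i$ with probability $|w_i|$ and is lost with the remaining probability. Group together the marks that fall on the same bond.

In the continuous-time critical beta-splitting process [12], a block of $n$ labels splits into an ordered pair of blocks of sizes $i$ and $j=n-i$ at rate $n/(2ij)$. The labels are allotted uniformly, and the total rate is $H_{n-1}$.

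*Let $T\to0$ and $k\to\infty$ with $a_0Tk\to t<\infty$. For each $n$, the probability of losing a mark tends to zero. The partition of the marks converges in law to the critical beta-splitting partition at time $t$.*

For a partition $\pi$ of $n$ marks, let $m_\pi^k(z)\,dz$ be the probability that no mark is lost, the partition is $\pi$, and $J^L\in dz$. Then $0\le m_\pi^k\le\rho_T$. Distributing the blocks between the two halves of the path gives
$$m_\pi^{k+1}=B_{0,n}m_\pi^k+\sum_{(\pi',\pi'')}C_{ij}(m_{\pi'}^k,m_{\pi''}^k),\tag{6.1}$$
$$C_{ij}(f,g)(z)=\iint f(x)g(x')\,|w_T(x,x')|^i\,|w_T(x',x)|^j\,h_0(z-\varphi_T)\,dx\,dx'.$$
The sum runs over ordered divisions of the blocks of $\pi$ into two nonempty groups, containing $i$ and $j$ marks.

By (2.3), $\|C_{ij}(f,g)\|\le CT\|f\|$ whenever $|g|\le\rho_T+\rho$, and likewise with $f$ and $g$ exchanged. Put $c_\pi^k=\langle G\rho,m_\pi^k\rangle/\langle G\rho,\rho\rangle$. The spectral gap of $B_{0,n}$ is uniform for small $T$, so (6.1) implies
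$$\|m_\pi^k-c_\pi^k\rho\|=O(T+\gamma^k)\tag{6.2}$$
for some $\gamma<1$. The substitution used in (5.2) gives
$$\frac{\langle G\rho,C_{ij}(\rho,\rho)\rangle}{\langle G\rho,\rho\rangle}=\frac{a_0T}2\,\mathrm B(i,j)+o(T),$$
where $\mathrm B(i,j)=\int_0^1v^{i-1}(1-v)^{j-1}dv$. Pair (6.1) with $G\rho$ and use (5.3) and (6.2):
$$c_\pi^{k+1}-c_\pi^k=a_0T\Big[-H_{n-1}c_\pi^k+\tfrac12\sum_{(\pi',\pi'')}\mathrm B(i,j)\,c_{\pi'}^kc_{\pi''}^k\Big]+o(T)+O(T\gamma^k).$$

The errors are uniform in $k$ and sum to $o(1)$ over $O(1/T)$ steps. Initially $c_\pi\to1$ for the one-block partition, and $c_\pi=0$ otherwise. So this is a convergent Euler scheme for a finite system of differential equations. Since $\frac12\binom ni\mathrm B(i,j)=n/(2ij)$, that system is the backward equation of the beta-splitting process. Its solution sums to one over $\pi$, which proves the statement.

By Kingman's continuity theorem [17], the ranked weights $|w_i|$ converge in law as well. Their limit is the fragmentation in which each weight independently splits into fractions $(v,1-v)$ at rate
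$$\frac{dv}{2v(1-v)}.$$
Apart from the unit of time, this law contains no parameter. A typical point of the wall loses its sharp position when $\ln L$ is of order $1/T_c$. That is far beyond the power-law length, identified in [5], at which a first decoration appears somewhere on the wall.

## VII. Chaos in the critical region

Fix a small $T$ and change the inverse temperature to $e^u/T$. Equivalently, keep $T$ and multiply the bare couplings by $e^u$. Let $J_j(u)$ be the level-$j$ coupling, $\rho^{(j)}$ its density, and $D_j=\partial_uJ_j$. Define
$$2^{2\zeta_c}=\Lambda\equiv\Lambda_{1,2},\qquad2^{2\zeta}=\Lambda_1\ge2.$$
Here $\Lambda_1$ is the growth factor of the mean area of the ground-state wall at $d_\ell$, so $2\zeta$ is the wall dimension, as in droplet theory. Equation (5.3) gives (1.2). In particular $\zeta_c>y_c$ for small $T$.

*There is $\eta>0$ such that, uniformly in $L=2^k$ and in $|u|\le\eta L^{-y_c}$,*
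$$\|\rho^{(k)}-\rho_T\|\asymp|u|L^{y_c},\qquad\overline{D_k^2}\asymp L^{2\zeta_c},\qquad\overline{|\partial_u\langle\sigma_A\sigma_B\rangle|}\asymp L^{\zeta_c}.\tag{7.1}$$
The symbol $\asymp$ means that the ratio lies between positive constants, which may depend on $T$.

The first relation identifies the critical region, in which the law of the coupling stays close to the critical one. The last shows that the correlation of an individual sample, although bounded by 1, has diverging mean total variation across that same region:
$$\overline{\int_{|u|\le\eta L^{-y_c}}|\partial_u\langle\sigma_A\sigma_B\rangle|\,du}\;\asymp\;L^{\zeta_c-y_c}.$$

### A. The coupling distribution

Put $\delta_j=\rho^{(j)}-\rho_T$. Unimodality gives $\|\delta_0\|\le2|u|$, and
$$\delta_{j+1}=R'_{p,T}(\rho_T)\,\delta_j+O(\|\delta_j\|^2).$$
Use an equivalent norm in which the linear part has norm $\lambda_c$. Induction gives $\|\delta_j\|\le C|u|\lambda_c^j$ for $j\le k$, if $\eta$ is small.

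The left eigenfunction takes the value $u\langle\psi_T,x\rho_T\rangle+o(u)$ on $\delta_0$. The quadratic terms change its value on $\delta_k$ by a relative amount $O(\eta)$. This gives the matching lower bound.

Let $B^{(j)}$ and $\mathcal O^{(j)}$ be $B_{1,2}$ and $\mathcal O$ formed with $f=\rho^{(j)}$. They differ from their critical values by $O(\|\delta_j\|)$, and $\sum_{j\le k}\|\delta_j\|\le C\eta$. Products of $n$ successive factors therefore have norms at most $C\Lambda^n$ and $C\lambda_c^n$, respectively.

### B. The temperature derivative

By the chain rule, $D_{j+1}$ is the sum of the $D_j$ of the $2N$ independent sublattices, each multiplied by a factor $w_T$. Define
$$g_j(z)\,dz=\overline{D_j\mathbf 1(J_j\in dz)},\qquad v_j(z)\,dz=\overline{D_j^2\mathbf 1(J_j\in dz)}.$$
Then $g_{j+1}=\mathcal O^{(j)}g_j$, so $\|g_j\|\le C\lambda_c^j$. Also $v_{j+1}=B^{(j)}v_j+O(\|g_j\|^2)$. Since $\lambda_c^2<\Lambda$, we get $\overline{D_k^2}\le C\Lambda^k$.

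The same recursion bounds the third absolute moment. Its diagonal terms are dominated by $B^{(j)}$ because $|w_T|\le1$, and its cross terms are at most $C(\overline{D_j^2})^{3/2}$. As $\Lambda>1$,
$$\overline{|D_k|^3}\le C\Lambda^{3k/2}.\tag{7.2}$$

For the lower bound put $\hat v_j(z)=\operatorname{Var}(D_j\,|\,J_j=z)\,\rho^{(j)}(z)$. Conditioning further on $N$ and on the couplings of all the sublattices can only lower the mean conditional variance. Hence
$$\hat v_{j+1}\ge B^{(j)}\hat v_j.$$

By Euler's identity, $D_1=J_1-T\sum_m\partial_T\varphi_T(X_m,X'_m)$. Along a level curve $\varphi_T=z\ne0$, the function $\partial_T\varphi_T$ is analytic, nonzero, and tends to zero at infinity. It therefore has positive conditional variance. So at $u=0$ we have $\hat v_1>0$ almost everywhere on the support of $\rho_T$. Since $D_1-J_1$ is bounded and the bare law changes by $O(u)$ in total variation, $\hat v_1$ is continuous in $u$ in $L^1$.

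Let $\chi\ge0$ be the left eigenfunction of $B_{1,2}$. Then $\langle\chi,\hat v_1\rangle\ge c_1>0$ for small $u$. Telescoping the product of operators gives
$$\langle\chi,\hat v_k\rangle\ge\langle\chi,B^{(k-1)}\cdots B^{(1)}\hat v_1\rangle\ge(c_1-C\eta)\,\Lambda^{k-1}.$$
For small $\eta$ this proves the second relation in (7.1).

That relation, (7.2) and Hölder's inequality give $P(|D_k|\ge c_2\Lambda^{k/2})\ge c_2$, with $c_2>0$ independent of small $\eta$. By the first relation, there is a fixed $z_0$ with $P(|J_k|>z_0)\le c_2/2$ when $\eta$ is small. Since $\langle\sigma_A\sigma_B\rangle=\tanh(J_k/T)$, the lower bound in the third relation follows. The upper bound is the Cauchy–Schwarz inequality.

## VIII. Conclusion

On the lattices studied here, the critical state near $d_\ell$ is governed by one process. Near ties between couplings in series split the domain wall at a rate proportional to $T_c$ per renormalisation step, and the splitting law $dv/[2v(1-v)]$ is scale independent. This law produces the harmonic spectrum, the structure of the protodroplets and the shift of the chaos exponent. We close with three remarks.

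1. *Dimension dependence.* Reference [5] expands the running chaos exponent in even powers of temperature, which would give $\zeta-\zeta_c\propto d-d_\ell$. Equations (1.2) and (4.2) give instead $\zeta-\zeta_c\propto(d-d_\ell)^{1/2}$, so $\zeta_c(d)$ has a vertical tangent at $d_\ell$. The linear term in $T$ is not caused by the random geometry. By (5.2), $2\overline{w_T^2}=1-T\int_0^\infty r^2+o(T)$ for any bounded continuous symmetric coupling density, the Gaussian included.

2. *Parameter-free tests.* As $d\searrow d_\ell$,
$$\frac{\tau(s)-1}{\tau(2)-1}\to H_{s-1},\qquad\frac{\mu_q}{\mu_1}\to1+\frac13+\dots+\frac1{2q-1}.$$
These ratios can be compared with simulations without knowing $\rho$. Their logarithmic growth resembles that reported in [9], although that study concerns ageing below $T_c$.

3. *Scope.* The theorems concern hierarchical lattices, with $d$ close to $d_\ell$ and bare couplings drawn from the critical fixed density. We have not proved that Gaussian couplings flow to this fixed point. We give no numerical range for the expansion, and so do not claim that it reaches $d=3$. Its application to the cubic lattice remains a conjecture.
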